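# Systolic area of 2-complexes: 9/16 for maximal cup-length and 1/2 for every non-free group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borghini proved that a piecewise Riemannian 2-complex of maximal $\mathbb Z_2$ cup-length satisfies $\operatorname{Area}\ge\frac12\operatorname{sys}^2$. We improve this in two ways. Under the same hypothesis, we raise the constant to $\frac9{16}$. We also prove the inequality with constant $\frac12$ for every 2-complex with non-free fundamental group, which doubles the best universal lower bound for the systolic area of groups.

## 1. Introduction

A *complex* is a finite connected simplicial complex of dimension 2. A *piecewise Riemannian metric* consists of smooth metrics on the closed simplices that agree on common faces.

For a non-trivial homomorphism $\rho$ from $\pi_1(X)$ to a group, let $L(\rho)$ be the least length of a loop with non-trivial image. Put
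$$\sigma(X,\rho)=\inf_g \operatorname{Area}(X,g)/L_g(\rho)^2 .$$
This applies in particular to non-zero classes in $H^1(X;\mathbb Z_2)$. For $\rho=\mathrm{id}$, $L(\rho)$ is the systole $\operatorname{sys}(X)$. The systolic area $\sigma(G)$ of a finitely presented group is the infimum of $\sigma(X,\mathrm{id})$ over complexes with fundamental group $G$.

### Previous results

*Maximal cup-length.* Suppose $\alpha,\beta\in H^1(X;\mathbb Z_2)$ and $\alpha\cup\beta\ne0$. Borghini [Bo], building on Guth [Gu] and Nakamura [Nak], proved $\operatorname{Area}\ge\frac12\operatorname{sys}^2$. Avvakumov, Balitskiy, Hubard and Karasev [ABHK] extended this to all dimensions and to integer coefficients. Their constant in dimension 2 is again $\frac12$.

*Non-free groups.* After work of Gromov [Gr] and Rudyak–Sabourau [RS], the best universal bound was $\sigma(G)\ge\frac14$, due to Katz, Katz, Sabourau, Shnider and Weinberger [KKSSW]. Nabutovsky's inequality [Nab] gives the same constant. The paper [KKSSW] also proves $\sigma(X,\rho)\ge\frac18$ when $X$ is *$\rho$-essential*. This means that $\rho$ maps to a finitely presented group $G$ and the induced map $X\to K(G,1)$ cannot be homotoped into the 1-skeleton.

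*Fillings.* The case $\alpha=\beta$ is related to Gromov's filling area problem [IK, Bo]. An *isometric filling* is a compact Riemannian surface whose boundary, with distances measured in the surface, is the circle of length $2\pi$. Chen, Li and Zhong [CLZ] showed that its area is at least $14\zeta(3)/\pi\approx5.357$, and more than $5.401$ if it is orientable. Züst [Z] obtained $11\pi^2/20\approx5.428$, and reports a bound exceeding $5.5$ from a linear program.

### New results

**Theorem 1.** *Let $X$ be a piecewise Riemannian complex, and let $\alpha,\beta\in H^1(X;\mathbb Z_2)$ satisfy $\alpha\cup\beta\neq0$. Then*
$$\operatorname{Area}(X)\ \ge\ \tfrac9{16}\min\{L(\alpha),L(\beta)\}^2\ \ge\ \tfrac9{16}\operatorname{sys}(X)^2 .$$

**Theorem 2.** *For every complex $X$ and every non-trivial $\rho$, either $\sigma(X,\rho)=0$ or $\sigma(X,\rho)\ge\frac12$. Consequently $\sigma(G)\ge\frac12$ for every non-free finitely presented group $G$, and $\sigma(X,\rho)\ge\frac12$ whenever $X$ is $\rho$-essential.*

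The second sentence follows from the first and the positive lower bounds of [KKSSW] quoted above. Free groups have systolic area zero, so the hypothesis on $G$ cannot be weakened.

**Corollary 3.** *Every isometric filling, orientable or not, has area at least $9\pi^2/16>5.551$.*

The round projective plane shows that neither constant can be raised above $2/\pi\approx0.637$. We do not decide whether $2/\pi$ is the true constant, a question asked in [RS].

### Method

Both proofs pass to an almost extremal metric, whose shortest loops cover the complex almost isotropically. This is an approximate form of the extremality criteria of Bavard [Ba] and Calabi [C].

Theorem 2 follows by counting crossings of these loops, in the spirit of the planar Kakeya-type inequality of Alberti used in [DP]. For Theorem 1, isotropy gives a spectral gap. We combine it with Guth's minimizing cycles [Gu] and with Fourier analysis of distance functions, a tool used for fillings in [CLZ].

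## 2. Almost extremal metrics

Let $X^\circ$ be the union of the open 2-simplices of $X$. In this section we also allow $X$ to be a closed smooth surface with smooth metrics, in which case $X^\circ=X$.

For a continuous metric $g$, write $A$ for its area and $L=L_g(\rho)$. Let $\Gamma$ be the set of unit-speed loops $\mathbb R/L\mathbb Z\to X$ with non-trivial $\rho$-image. It is non-empty and compact in the uniform topology, by Arzelà–Ascoli. Symmetric 2-tensors $h$ on $X^\circ$ are extended by zero, and $\|h\|=\sup_{|v|=1}|h(v,v)|$.

**Lemma 4.** *Suppose $\sigma(X,\rho)>0$. Given a metric $g_0$ and $\varepsilon>0$, there are a continuous metric $g$, with $A/L^2$ no larger than for $g_0$, and a probability measure $\mu$ on $\Gamma$ such that*
$$\left|\int_\Gamma\frac1L\int_0^L h(\dot a,\dot a)\,dt\,d\mu(a)-\frac1{2A}\int_X\operatorname{tr}_g h\,dA\right|\le\varepsilon\|h\|\tag{1}$$
*for every bounded Borel symmetric 2-tensor $h$ on $X^\circ$.*

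*Proof.* Consider the positive definite tensors $g_0+h$, where $h$ is a uniform limit of smooth tensors compactly supported in $X^\circ$. They form a complete metric space for
$$\operatorname{dist}(g,g')=\sup_{v\ne0}\left|\log\frac{g'(v,v)}{g(v,v)}\right|.$$
On this space $\mathcal J=\log A-2\log L$ is continuous and bounded below by $\log\sigma(X,\rho)$. Ekeland's variational principle [E] gives $g$ with $\mathcal J(g)\le\mathcal J(g_0)$ and
$$\mathcal J(g')\ge\mathcal J(g)-\varepsilon\operatorname{dist}(g,g')\quad\text{for all }g'.\tag{2}$$

For continuous $h$ compactly supported in $X^\circ$, put
$$H_h(a)=\frac1L\int_0^L h(\dot a,\dot a)\,dt,\qquad m(h)=\frac1{2A}\int\operatorname{tr}_gh\,dA .$$
We claim that if loops $a_n$ of speed at most $1+o(1)$ converge uniformly to $a\in\Gamma$, then $H_h(a_n)\to H_h(a)$. Let $I$ be a compact interval that $a$ maps into a chart of $X^\circ$. Then $\dot a_n\to\dot a$ weakly in $L^2(I)$, and
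$$\limsup\int_I g_{a(t)}(\dot a_n,\dot a_n)\le|I|=\int_I g_{a(t)}(\dot a,\dot a).$$
Hence the convergence is strong. Finitely many such intervals cover the preimage of a compact neighbourhood of $\operatorname{supp}h$, which proves the claim. In particular, $H_h$ is continuous on $\Gamma$.

For small $s>0$, let $a_s$ be a shortest $\rho$-non-trivial loop for $g+sh$, parametrized on $\mathbb R/L\mathbb Z$ at constant $g$-speed. This speed lies between $1$ and $1+O(s)$. So every subsequential limit of $a_s$ as $s\to0$ lies in $\Gamma$, and
$$L_{g+sh}(\rho)\ge L\left(1+\tfrac s2H_h(a_s)-O(s^2)\right)\ge L\left(1+\tfrac s2\min_\Gamma H_h-o(s)\right).$$
The area of $g+sh$ is $A(1+s\,m(h)+O(s^2))$. Thus (2) yields
$$\min_\Gamma H_h-m(h)\le\varepsilon\|h\|.$$

Apply the minimax theorem to $\int H_h\,d\mu-m(h)$, where $\mu$ ranges over the weak-* compact convex set of probability measures on $\Gamma$ and $\|h\|\le1$. We obtain a single $\mu$ for which this expression is at most $\varepsilon$ for all such $h$. Using $\pm h$ gives (1) for continuous compactly supported $h$. This bounds the total variation of a tensor-valued Radon measure on $X^\circ$, so (1) holds for bounded Borel $h$. ∎

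## 3. Proof of Theorem 2

Assume $\sigma(X,\rho)>0$. Take $g,\mu$ from Lemma 4 and rescale so that $L=1$. It suffices to prove $A\ge\frac12-5\varepsilon$.

Identify the open 2-simplices affinely with triangles in $\mathbb R^2$ that have disjoint closures, and write $dA=J(x)\,dx$. A *crossing* of $a,b\in\Gamma$ is a pair $(s,t)$ such that $a(s)=b(t)\in X^\circ$ and the derivatives $\dot a(s),\dot b(t)$ exist and are linearly independent.

**Lemma 5.** *Two loops $a,b\in\Gamma$ have at most one crossing.*

*Proof.* This is the classical exchange argument. Loops in $\Gamma$ are simple, since otherwise they split into two shorter loops, one of them $\rho$-non-trivial. So two crossings would occur at distinct points $x,x'$. Split the loops into arcs $a_1,a_2$ and $b_1,b_2$ from $x$ to $x'$. We may assume $|b_1|\le|a_1|\le\frac12$.

Both $a_1b_1^{-1}$ and $b_1a_2^{-1}$ have length at most 1. Their product is homotopic to $a^{\pm1}$, so one of them is $\rho$-non-trivial. At $x$, this loop has linearly independent outgoing unit tangents $v,w$. Replace its two subarcs of length $r$ at $x$ by a segment, of length $r|v-w|+o(r)<2r$. This contradicts $L=1$. ∎

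**Step 1: discarding a small set.** Let $\nu=\mu\otimes dt$ on $\Gamma\times\mathbb R/\mathbb Z$, and let $e(a,t)=a(t)$. By the theorems of Egorov and Lusin, there is a compact set $K\subset e^{-1}(X^\circ)$ with $\nu(e^{-1}(X^\circ)\setminus K)\le\varepsilon$ on which $\dot a(t)$ exists, is continuous in $(a,t)$, and is the uniform limit of its difference quotients.

Apply (1) to multiples of $g$ by functions. It shows that $e_*(\nu|_K)$ and $dA/A$ differ by at most $2\varepsilon$ in total variation. Multiply $\nu|_K$ by a $[0,1]$-valued function of $a(t)$ so that its push-forward becomes the minimum of these two measures. Call the result $\nu'$.

We have removed mass at most $3\varepsilon$ over $X^\circ$, so (1) holds for $\nu'$ with error $4\varepsilon\|h\|$. The image of $\nu'$ under $(a,t)\mapsto(a(t),\dot a(t))$ has the form $m_x(dv)\,dA(x)/A$. Here $m_x$ is a measure of mass at most 1 on the unit circle at $x$.

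Let $\lambda_1(x),\lambda_2(x)\ge0$ be the eigenvalues of $\int v\otimes v\,dm_x$ with respect to $g$. Taking the supremum over $\|h\|\le1$ gives
$$\frac1A\int\left(|\lambda_1-\tfrac12|+|\lambda_2-\tfrac12|\right)dA\le4\varepsilon .$$
Moreover,
$$\iint\sin^2\angle(v,w)\,dm_x\,dm_x=2\lambda_1\lambda_2\ge\tfrac12-|\lambda_1-\tfrac12|-|\lambda_2-\tfrac12| .$$
Therefore
$$\frac1A\int\!\!\iint\left(\sin^2\angle(v,w)-\varepsilon\right)_+dm_x\,dm_x\,dA\ \ge\ \tfrac12-5\varepsilon.\tag{3}$$

**Step 2: there are many near-crossings.** Let $\eta_\delta$ be a standard mollifier supported in the $\delta$-disc of $\mathbb R^2$. Set
$$\Phi(x,v,w)=\frac{\left(J(x)^2\det(v,w)^2-\varepsilon\right)_+}{J(x)},$$
$$I_\delta=\iint\eta_\delta\big(a(s)-b(t)\big)\,\Phi\big(a(s),\dot a(s),\dot b(t)\big)\,d\nu'(a,s)\,d\nu'(b,t).$$
Then
$$\lim_{\delta\to0}I_\delta=\int\frac{J(x)^2}{A^2}\iint\Phi(x,v,w)\,dm_x\,dm_x\,dx\ \ge\ \frac{\frac12-5\varepsilon}{A}.\tag{4}$$
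For a continuous product $\Phi_0(x)\Phi_1(v)\Phi_2(w)$ in place of $\Phi$, the equality follows from the $L^2$ convergence of mollifications of bounded functions. It extends to $\Phi$ by Stone–Weierstrass, because $e_*\nu'$ has bounded density. The inequality is (3).

**Step 3: there are few near-crossings.** For $a,b\in\Gamma$, let $E_{a,b}$ be the set of $(s,t)$ such that
$$(a,s),(b,t)\in K,\qquad|a(s)-b(t)|\le\delta,\qquad\Phi\big(a(s),\dot a(s),\dot b(t)\big)>0 .$$
We claim that for small $\delta$, independently of $a$ and $b$, the map $(s,t)\mapsto a(s)-b(t)$ is injective on $E_{a,b}$.

Otherwise there are $\delta_n\to0$, loops $a_n,b_n$, and distinct pairs $(s_n,t_n),(s_n',t_n')$ with the same image. Pass to convergent subsequences in $K$. Both limiting pairs are crossings of the limiting loops, so they coincide by Lemma 5. Uniform differentiability on $K$ now gives
$$(s_n'-s_n)\dot a_n(s_n)-(t_n'-t_n)\dot b_n(t_n)=o\big(|s_n'-s_n|+|t_n'-t_n|\big).$$
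This is impossible, since the two derivatives converge to independent vectors. The claim follows.

The map has Jacobian $|\det(\dot a,\dot b)|$. On $E_{a,b}$ we have $\Phi\le(1+o(1))|\det(\dot a,\dot b)|$ uniformly, since the loops have unit speed and $g$ is continuous. The area formula and $\nu'\le\mu\otimes dt$ give
$$I_\delta\le(1+o(1))\iint\left(\int_{\mathbb R^2}\eta_\delta\right)d\mu\,d\mu=1+o(1).$$
Together with (4), this gives $A\ge\frac12-5\varepsilon$. ∎

## 4. Reduction of Theorem 1 to an estimate on surfaces

Let $S$ be a closed connected surface and $0\ne\alpha\in H^1(S;\mathbb Z_2)$. Let $\tilde S$ be the associated double cover, with deck transformation $\tau$. A function $u$ on $\tilde S$ is *odd* if $u\circ\tau=-u$. In that case $|u|$ and $|\nabla u|$ are functions on $S$. Sections 5–7 prove the following.

**Proposition 6.** *Let $S$ be a smooth closed connected Riemannian surface of area $A$. Suppose $\alpha\cup\beta\neq0$ and $L(\alpha),L(\beta)>\pi$. Then either $A\ge9\pi^2/16$, or $\alpha\cup\alpha\neq0$ and there is an odd $C^1$ function $u$ with*
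$$|\nabla u|^2+u^2\le1,\qquad\int_S(1+2u^2)\,dA\ge\frac{15\pi^2}{16}.\tag{5}$$

*Proof of Theorem 1.* As in [Bo], take a mod 2 cycle on which $\alpha\cup\beta$ is non-zero, and glue its triangles in pairs along their edges. This produces a closed surface with a map to $X$ that is isometric on each triangle and uses each triangle at most once. On some component $S$, the pulled-back classes have non-zero product. Passing to $S$ does not increase the area and does not decrease $L(\alpha)$ or $L(\beta)$.

In a compatible smooth structure, the metric $g$ of $S$ is smooth off a finite graph and is bounded above by a smooth metric $g_1$. Replace $g$ by $(1-\chi)g+\chi g_1$, where the cutoff $\chi$ equals 1 near the graph and has support of small area. Lengths do not decrease, and the area increases arbitrarily little. So it suffices to treat smooth surfaces.

If $\alpha\cup\alpha=0$, Proposition 6 and scaling finish the proof.

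Suppose $\alpha\cup\alpha\ne0$. We use Proposition 6 with $\beta=\alpha$. Either alternative implies $A\ge5\pi^2/16$, so $\sigma(S,\alpha)>0$. Let $c$ be the ratio $\operatorname{Area}/L(\alpha)^2$ of the given metric. Apply Lemma 4 with $\rho=\alpha$ and rescale to $L=\pi$.

Along the lift of a loop in $\Gamma$, an odd $C^1$ function $u$ is $\pi$-antiperiodic. Its Fourier series therefore gives $\int_0^\pi\dot u^2\ge\int_0^\pi u^2$. Taking $h=du\otimes du-u^2g$ in (1), we obtain
$$\int_S\left(|\nabla u|^2-2u^2\right)dA\ge-2\varepsilon A\quad\text{whenever }|u|,|\nabla u|\le1 .$$
Approximate the metric uniformly by a smooth one and enlarge it slightly. We get a smooth metric with $L(\alpha)>\pi$ and $A\le c\pi^2+\varepsilon$, for which the same inequality holds with $3\varepsilon$ in place of $2\varepsilon$.

Apply Proposition 6 to this metric. If $u$ satisfies (5), then $\int(1-3u^2)\ge-3\varepsilon A$, and so
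$$\frac{15\pi^2}{16}\le\int_S(1+2u^2)\le\left(\frac53+2\varepsilon\right)A .$$
In either alternative, letting $\varepsilon\to0$ gives $c\ge\frac9{16}$. ∎

*Proof of Corollary 3.* Identify antipodal points of the boundary $\mathbb R/2\pi\mathbb Z$. The seam is a one-sided curve, so its dual class satisfies $\alpha\cup\alpha\ne0$.

A loop transverse to the seam on which $\alpha\neq0$ consists of an odd number $n$ of paths in the filling. The $i$-th path runs from $z_{i-1}+\pi$ to $z_i$, where $z_n=z_0$. Its length is at least the circle distance from $z_{i-1}+(i-1)\pi$ to $z_i+i\pi$. These distances sum to at least $\pi$. Hence $L(\alpha)\ge\pi$, and Theorem 1 applies. ∎

## 5. A shortest dual cycle

From now on we assume the hypotheses of Proposition 6. For reference,
$$9\pi^2/16<5.5517,\qquad15\pi^2/16<9.2528 .$$

Let $Z$ be a shortest mod 2 cycle Poincaré dual to $\alpha$. It is a disjoint union of simple closed geodesics, since any crossing could be resolved and shortened. Its preimage $\tilde Z$ divides $\tilde S$ into two compact subsurfaces $M$ and $\tau M$, with common boundary $\tilde Z$.

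Call a function *admissible* if it is odd, continuous and in $W^{1,1}$. Such a function is a limit of smooth odd functions, both uniformly and in $W^{1,1}$.

**Lemma 7.** *Every admissible $u$ satisfies $\int_S|\nabla u|\ge\int_{\tilde Z}|u|$.*

*Proof.* We may assume $u$ smooth. Let $t>0$ be a regular value of $u$ and of $u|_{\tilde Z}$, and put $V=\{u>t\}$. The set $(M\cup V)\setminus\tau V$ is again a fundamental domain for $\tau$. Its boundary projects to a cycle homologous to $Z$, of length
$$|Z|-|\tilde Z\cap V|+|\partial V\cap\tau M| .$$
Hence $|\partial V\cap\tau M|\ge|\tilde Z\cap V|$. The same holds with $M$ in place of $\tau M$. Add the two inequalities and integrate over $t>0$, using the coarea formula. ∎

The function $x\mapsto\frac12\big(d(\tau p,x)-d(p,x)\big)$ on $\tilde S$ is odd and 1-Lipschitz, and it exceeds $\pi/2$ at $x=p$. Smooth it in $(p,x)$, take the odd part in $x$, and multiply by a constant slightly less than 1, so that these three properties persist. Then truncate it to $[-\frac\pi2,\frac\pi2]$.

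We obtain functions $f_p(x)$ that are jointly Lipschitz, odd and 1-Lipschitz in $x$, and smooth where $|f_p|<\frac\pi2$. They satisfy
$$f_p(p)=\tfrac\pi2,\qquad f_p(x)\ge\tfrac\pi2-d(p,x).\tag{6}$$

Let $Z_1$ be the union of the components of $Z$ of length at least $\pi$, and let $\ell$ be its length. Since $\beta(Z)\ne0$, the set $Z_1$ is non-empty. Below, $\mathbb E$ denotes an average.

### Case 1: $\ell\ge3\pi/2$

Give the preimage $\tilde Z_1$ its normalized length measure, and let $(e_j)$ be an orthonormal basis of $L^2(\tilde Z_1)$. With independent standard Gaussians $c_j$, put
$$u(x)=\sum_{j\le n}c_j\,\mathbb E_p[f_p(x)e_j(p)] .$$
By Bessel's inequality, $|\nabla u|$ has expectation at most 1 almost everywhere.

As $n\to\infty$, the variance of $u(z)$ increases to $\mathbb E_pf_p(z)^2$. For $z\in\tilde Z_1$, the arcs of length $\pi$ centred at $z$ and at $\tau z$ are disjoint. By (6) and oddness, $\mathbb E_pf_p(z)^2\ge\pi^3/(12\ell)$. Taking expectations in Lemma 7 gives
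$$A\ge2\ell\sqrt{\frac2\pi}\sqrt{\frac{\pi^3}{12\ell}}=\pi\sqrt{\frac{2\ell}3}\ge\pi^{3/2}>5.56 .$$

In the remaining cases, $Z_1$ is a single curve of length $\lambda\pi$ with $1\le\lambda<\frac32$. The class $\alpha$ vanishes on the shorter components, so $\alpha(Z_1)=\alpha(Z)=(\alpha\cup\alpha)[S]$.

### Case 2: $\ell<3\pi/2$ and $\alpha\cup\alpha=0$

Here $Z_1$ has two closed lifts. Parametrize one of them as $\gamma:\mathbb R/2\pi\mathbb Z\to\tilde S$, with speed $\lambda/2$, and write $f_p$ for $f_{\gamma(p)}$. Put
$$\bar f=\mathbb E_pf_p,\qquad v_\theta=2\,\mathbb E_p[f_p\cos(p-\theta)] .$$
Bessel's inequality gives $|\nabla\bar f|^2+\mathbb E_\theta|\nabla v_\theta|^2\le1$. Hence $2|\nabla\bar f|+\mathbb E_\theta|\nabla v_\theta|\le\sqrt5$.

Since $v_\theta$ is a sinusoid in $\theta$, we have $\mathbb E_\theta|v_\theta(\gamma(t))|\ge\frac2\pi v_t(\gamma(t))$. Lemma 7 and (6) now give
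$$\sqrt5\,A\ge\lambda\int_{-\pi}^{\pi}\frac{\pi-\lambda|t|}2\left(2+\frac4\pi\cos t\right)dt=\pi^2\lambda(2-\lambda)+\frac{8\lambda^2}\pi .$$
The right side is concave in $\lambda$, and it exceeds $12.416$ at both $\lambda=1$ and $\lambda=\frac32$. Thus $A>5.552$.

## 6. The main case: $\ell<3\pi/2$ and $\alpha\cup\alpha\neq0$

Now $\tilde Z_1$ is a single curve $\gamma:\mathbb R/2\pi\mathbb Z\to\tilde S$ of speed $\lambda$, with $\gamma(t+\pi)=\tau\gamma(t)$. Put
$$\xi=\lambda-1,\qquad y_p=\tfrac\pi2-f_{\gamma(p)},\qquad Y_p(t)=y_p(\gamma(p+t))\quad(0\le t\le\pi).$$
Then $y_p\circ\tau=\pi-y_p$. The function $Y_p:[0,\pi]\to[0,\pi]$ is $\lambda$-Lipschitz and fixes both endpoints, so
$$t-\xi(\pi-t)\le Y_p(t)\le t+\xi t.\tag{7}$$
All sums over $n$ below run over positive odd integers.

### 6.1. A bilinear form

Let $T$ be the negative of the conjugate-function operator on the circle. It is a skew-adjoint contraction of $L^2$. For $k\ge1$, it sends $p\mapsto\cos k(z-p)$ to $\theta\mapsto\sin k(z-\theta)$.

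For functions $F,s$ of $(p,t)\in\mathbb R/2\pi\mathbb Z\times[0,\pi]$, set
$$\langle F,s\rangle=2\,\mathbb E_p\int_0^\pi Fs\,dt,$$
with associated norm $\|\cdot\|$. We also regard $F$ as a function of $(p,z)$, where $z=p+t$, extended so that it changes sign under $z\mapsto z+\pi$. Let $T$ act on $p$ with $z$ fixed, and define $B(F,s)=\langle TF,s\rangle$. For odd $n$,
$$|B(F,s)|\le\|F\|\|s\|,\qquad B(\cos nt,s)=\langle\sin nt,s\rangle,\qquad B(F,\sin nt)=\langle F,\cos nt\rangle.\tag{8}$$

Let $F_p(x)$ be a jointly Lipschitz family of odd functions on $\tilde S$. Put $u_\theta(x)=(TF_\cdot(x))(\theta)$ and $F(p,t)=F_p(\gamma(p+t))$. Then $u$ is jointly continuous, and
$$\mathbb E_\theta|\nabla u_\theta|^2\le\mathbb E_p|\nabla F_p|^2\quad\text{a.e.},\qquad B(F,s)=2\,\mathbb E_\theta\int_0^\pi u_\theta(\gamma(\theta+t))\,s(\theta,t)\,dt.\tag{9}$$
In particular, $u_\theta$ is admissible for almost every $\theta$.

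### 6.2. The range $0.06\le\xi<\frac12$

On $(0,\pi)$ we have $1=\frac4\pi\sum\frac{\sin nt}n$. The corresponding cosine series is
$$\Lambda(t)=\frac4\pi\sum\frac{\cos nt}n=\frac2\pi\operatorname{artanh}(\cos t).$$
With Catalan's constant $\mathcal C=0.915965\ldots$, termwise integration gives
$$Q_0:=4\int_0^{\pi/2}\left(\tfrac\pi2-t\right)\Lambda\,dt=\frac{14\zeta(3)}\pi>5.3567,\qquad D_0:=4\int_0^{\pi/2}t\Lambda\,dt=8\mathcal C-Q_0<1.9711 .$$

Take $F_p=\frac\pi2-y_p$. Lemma 7 and (7)–(9) give
$$A\ge B(F,\lambda)=\lambda\langle F,\Lambda\rangle\ge4\lambda\int_0^{\pi/2}\left(\tfrac\pi2-\lambda t\right)\Lambda\,dt=(1+\xi)(Q_0-\xi D_0).$$
This is concave in $\xi$, and it exceeds $5.552$ at both $\xi=0.06$ and $\xi=\frac12$. So $A>9\pi^2/16$ in this range.

### 6.3. A weighted version of Lemma 7

Assume from now on that $0\le\xi\le0.06$. Define
$$\varphi(y)=\sqrt{1+2\cos^2y},\qquad w=\varphi-1,\qquad\omega=\sqrt3-1 .$$
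Then $0\le w\le\omega|\cos y|$, by convexity in $|\cos y|$. Also $|\varphi'|\le\omega$, because $\varphi'^2=4-\varphi^2-3\varphi^{-2}$.

We will prove that
$$N:=\mathbb E_p\int_S\varphi(y_p)^2\,dA>\frac{15\pi^2}{16}.\tag{10}$$
This suffices. Each $u=\cos y_p$ is odd and $C^1$, with $|\nabla u|^2+u^2\le1$, and (10) shows that one of them satisfies (5).

**Lemma 8.** *Fix $\theta$ and an admissible $u$. Let $m(y)=\min\{u(\gamma(\theta+t)):Y_\theta(t)=y\}$. Then*
$$\int_S\varphi(y_\theta)|\nabla u|\ \ge\ \int_\gamma|u|+2\int_0^\pi w(y)m(y)\,dy .$$

*Proof.* We may assume $u$ smooth. Let $y\in(0,\pi)$ be a regular value of $y_\theta$ and of its restriction to $\tilde Z$.

Form a graph whose vertices are the halves $\gamma^+=\gamma([\theta,\theta+\pi])$ and $\gamma^-=\tau\gamma^+$, together with the components of $Z'=\tilde Z\setminus\gamma$. Its edges are the arcs of $M\cap\{y_\theta=y\}$. Along each half, $y_\theta$ runs between $0$ and $\pi$, while the other vertices are closed curves. So exactly the vertices $\gamma^\pm$ have odd degree, and a simple path in the graph joins them.

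Let $z_\pm\in\gamma^\pm$ be the ends of this path. Then $u(z_+)\ge m(y)$ and $-u(z_-)=u(\tau z_-)\ge m(\pi-y)$. Summing along the path gives
$$m(y)+m(\pi-y)\le\int_{M\cap\{y_\theta=y\}}|\nabla u|+\sum_{Z'\cap\{y_\theta=y\}}|u| .$$
Multiply by $w(y)=w(\pi-y)$ and integrate over $y$. Since $y_\theta$ is 1-Lipschitz and $w\le1$, the coarea formula yields
$$2\int_0^\pi wm\,dy\le\int_Sw(y_\theta)|\nabla u|+\int_{Z'}|u| .$$
Add Lemma 7. The integrals over $Z'$ cancel. ∎

Put $\Psi(y)=\int_y^{\pi/2}\varphi$ and $F_p=\Psi(y_p)$, and define $u_\theta$ as in §6.1. By (9) and Cauchy–Schwarz,
$$\mathbb E_\theta\,\varphi(y_\theta)|\nabla u_\theta|\le\mathbb E_p\,\varphi(y_p)^2 .$$

Let $t_\theta(y)$ be the least $t$ attaining the minimum in Lemma 8 for $u=u_\theta$. This is a Borel function of $(\theta,y)$, and $Y_\theta(t_\theta(y))=y$. By the one-dimensional area formula, the push-forward of $w(y)\,dy$ under $t_\theta$ has a density $q_\theta$ with
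$$0\le q_\theta(t)\le\lambda\,w(Y_\theta(t)).\tag{11}$$
Averaging Lemma 8 over $\theta$ gives $N\ge B(F,\lambda+q)$.

Write $\varphi=\frac4\pi\sum b_n\sin nt$ on $(0,\pi)$, where $b_n=\int_0^{\pi/2}\varphi\sin nt\,dt$. Then $\Psi=\frac4\pi\sum\frac{b_n}n\cos nt$. Define
$$U=\frac4\pi\sum\frac{b_n}n\sin nt,\qquad K=U',\qquad\kappa=K+\xi\Lambda,$$
$$Q=\langle U,\varphi\rangle,\qquad R=\langle U,1\rangle,\qquad D=4\int_0^{\pi/2}tK\,dt .$$
Finally, put $r=\Psi(Y_p(t))-\Psi(t)$ and $\delta=q_\theta(t)-w(t)$. Then $F=\Psi+r$ and $\lambda+q=\varphi+\xi+\delta$. Using (8) and $\|r\|\|\delta\|\le\frac34\|r\|^2+\frac13\|\delta\|^2$, we obtain
$$N\ge Q+\xi R+\langle U,\delta\rangle+\left(\langle r,\kappa\rangle-\tfrac34\|r\|^2\right)-\tfrac13\|\delta\|^2.\tag{12}$$

### 6.4. The error terms

Under $t\mapsto\pi-t$, the functions $\varphi$ and $U$ are unchanged, while $\Psi$, $K$ and $\kappa$ change sign. The bounds (7) are invariant under reflecting both $t$ and $Y$. So the estimates below on $[0,\frac\pi2]$ have mirror images on $[\frac\pi2,\pi]$.

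**Positivity of $K$.** Let $0<t<\frac\pi2$ and $c=\cos t$. The conjugate-function integral gives
$$K(t)=\frac1\pi\,\mathrm{p.v.}\!\int_{-1}^1\frac{\sqrt{1+2v^2}}{c-v}\,dv=\frac2\pi\left[\varphi(t)\operatorname{artanh}c-c\int_0^1\frac{2\,dv}{\varphi(t)+\sqrt{1+2v^2}}\right].$$
Since $\varphi\ge1$, the last integral is at most $\sqrt2\log(\sqrt2+\sqrt3)-\omega<0.889$. Also $\operatorname{artanh}c\ge\frac\pi2-t\ge c$. Therefore
$$K(t)\ge0,\qquad\kappa(t)\ge\tfrac2\pi\big(\varphi(t)-0.889+\xi\big)\left(\tfrac\pi2-t\right).\tag{13}$$

**The term $\langle U,\delta\rangle$.** For $y\le\frac\pi2$, (7) gives $t_\theta(y)\in[y/\lambda,\pi-y/\lambda]$. By (13), $U(t_\theta(y))\ge U(y/\lambda)$. Hence
$$\langle U,\delta\rangle=2\,\mathbb E_\theta\int_0^\pi w(y)\big(U(t_\theta(y))-U(y)\big)dy\ge-4\omega\int_0^{\pi/2}\!\!\int_{y/\lambda}^yK\,dt\,dy\ge-\omega D\xi.\tag{14}$$

**The terms containing $r$.** Let $t\le\frac\pi2$, and put $\varphi_*=\min\{\sqrt3,\varphi(t)+0.14\}$. By (7) and $\omega\pi\xi<0.14$,
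$$-\xi t\varphi_*\le r\le\xi(\pi-t)\varphi_* .$$
The midpoint of this interval is $\xi\varphi_*(\frac\pi2-t)$. It is at most $\frac23\kappa(t)$, by (13) and the inequality
$$\tfrac2\pi(\varphi-0.889+\xi)\ge\tfrac32\xi(\varphi+0.14)\qquad(\varphi\ge1,\ 0\le\xi\le0.06).$$
The worst case of this inequality is $\varphi=1$, $\xi=0.06$, where it reads $0.1088\ldots\ge0.1026$.

It follows that the concave parabola $r\mapsto r\kappa-\frac34r^2$ attains its minimum over the interval at the left endpoint. Using $\varphi_*\le\sqrt3$, we get
$$\langle r,\kappa\rangle-\tfrac34\|r\|^2\ge-4\int_0^{\pi/2}\left(\sqrt3\,\xi t\kappa+\tfrac94\xi^2t^2\right)dt=-\sqrt3D\xi-\left(\sqrt3D_0+\tfrac{3\pi^3}8\right)\xi^2.\tag{15}$$

**The term $\|\delta\|^2$.** Fix $\theta$ and drop it from the notation. By (11), $\int q^2\le\lambda\int w(Y)q=\lambda\int w^2$. Hence
$$\int_0^\pi\delta^2\le\xi\int_0^\pi w^2+2\int_0^\pi w(y)\big(w(y)-w(t(y))\big)dy.\tag{16}$$
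The first term is at most $\frac\pi2\omega^2\xi$. To bound the second, set
$$e_1=\sup_{y\le\pi/2}(t(y)-y)_+,\qquad e_2=\sup_{y\ge\pi/2}(y-t(y))_+ .$$
The function $h(t)=\lambda t-Y(t)$ is non-decreasing from $0$ to $\pi\xi$, and so is $\xi t$. Their difference $t-Y(t)$ therefore has oscillation at most $\pi\xi$, and it vanishes at $0$. Thus $e_1+e_2\le\pi\xi$.

Let $\bar w$ equal $w$ on $[0,\frac\pi2]$ and $0$ beyond $\frac\pi2$. It is non-increasing, $\omega$-Lipschitz and bounded by $\omega$. For $y\le\frac\pi2$ we have $w(t(y))\ge\bar w(y+e_1)$. So this half of the second term of (16) is at most
$$2\int_0^\infty\bar w\,\big(\bar w-\bar w(\cdot+e_1)\big)=\int_0^{e_1}\bar w^2+\int_0^\infty\big(\bar w-\bar w(\cdot+e_1)\big)^2\le\omega^2(e_1+e_1^2).$$
Here we used that both the supremum and the integral of $\bar w-\bar w(\cdot+e_1)$ are at most $\omega e_1$. The other half is likewise at most $\omega^2(e_2+e_2^2)$. Therefore
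$$\|\delta\|^2\le\omega^2\left(3\pi\xi+2\pi^2\xi^2\right).\tag{17}$$

**Conclusion.** Substituting (14), (15) and (17) into (12) gives
$$N\ge Q+\Big(R-(2\sqrt3-1)D-\pi\omega^2\Big)\xi-\Big(\sqrt3D_0+\tfrac{3\pi^3}8+\tfrac23\pi^2\omega^2\Big)\xi^2 .$$
Section 7 shows that $Q>9.264$, $R>6.99$ and $D<1.74$. Hence, for $0\le\xi\le0.06$,
$$N\ge9.264+\xi-18.6\,\xi^2\ge9.257>\frac{15\pi^2}{16}.$$
The middle inequality follows from concavity by checking the two endpoints. This proves (10).

## 7. The three constants

Termwise integration gives
$$Q=\frac{16}\pi\sum\frac{b_n^2}n,\qquad R=\frac{16}\pi\sum\frac{b_n}{n^2},\qquad D+R=2\pi U(\tfrac\pi2)=8\sum(-1)^{(n-1)/2}\frac{b_n}n .$$

Let $I_j=\int_0^1c^{2j}\sqrt{1+2c^2}\,dc$. Then
$$I_0=\frac{\sqrt3}2+\frac{\log(\sqrt2+\sqrt3)}{2\sqrt2},\qquad(4j+4)I_j=3\sqrt3-(2j-1)I_{j-1}.$$
Substituting $c=\cos t$ in the definition of $b_n$ gives:

| $n$ | $b_n$ | value |
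|---|---|---|
| 1 | $I_0$ | $1.2712\ldots$ |
| 3 | $4I_1-I_0$ | $0.6911\ldots$ |
| 5 | $16I_2-12I_1+I_0$ | $0.3497\ldots$ |
| 7 | $64I_3-80I_2+24I_1-I_0$ | $0.2519\ldots$ |
| 9 | $256I_4-448I_3+240I_2-40I_1+I_0$ | $0.1938\ldots$ |

For the tails, note that $\varphi''=3\varphi^{-3}-\varphi$ changes sign once on $[0,\frac\pi2]$ and that $\varphi'$ vanishes at both ends. So $\int_0^{\pi/2}|\varphi''|\le2\omega<1.47$. Two integrations by parts give
$$\left|b_n-\frac{\sqrt3}n\right|\le\frac{1.47}{n^2}.$$
In particular, $b_n\ge1.59/n$ for $n\ge11$. From the values of $\zeta(3)$ and $\mathcal C$,
$$0.00247<\sum_{n\ge11}n^{-3}<0.00248,\qquad\sum_{n\ge11}(-1)^{(n-1)/2}n^{-2}<-0.0048 .$$
Separating the first five terms from the tail in each series, we get
$$Q>\tfrac{16}\pi(1.81285+0.00624)>9.264,$$
$$R>\tfrac{16}\pi(1.36951+0.00392)>6.9948,$$
$$D+R<8\,(1.09646-0.00466)=8.7344 .$$
Thus $D<1.74$. This completes the proof of Proposition 6, and hence of Theorem 1. ∎
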